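# Instability of composite fermions in high Landau levels with the unscreened Coulomb interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider spin-polarised electrons at partial filling $\nu$ of Landau level $n$, with the bare Coulomb interaction and no level mixing. We prove that the energy per particle of every state is determined, to within $O(n^{-1/2})$, by its long-wavelength density fluctuations. It follows that at every fixed filling, and for large $n$, a composite-fermion liquid raised from the lowest level lies above the ground state by an amount at least of order $n^{-1/2}\ln n$ per particle. At $\nu=1/4,1/6,\dots$ the same holds for every state that keeps the zeros of the composite-fermion wavefunction on the particles. At $\nu=1/2$ the exact ground state loses its correlation hole in the closest pair channel, and its structure factor grows at least as $n^{3/4}/\ln^2n$.

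---

Composite fermions (CFs) [1] form a Fermi liquid in the half-filled lowest Landau level (LL) [2], described by the wavefunction of Rezayi and Read [3]. Morf and d'Ambrumenil [4] asked whether this liquid survives in a higher LL. From a binding-energy criterion and finite-size calculations they concluded that, for $n=1$, it fails at half filling and survives at quarter filling. For $n\ge2$, Hartree–Fock theory [5], comparisons of trial states [6] and numerical studies [7] favour density waves. Moessner and Chalker [8] justified Hartree–Fock theory at large $n$ for the high-temperature phase of a hard-core model. They left open the ground state for interactions whose range reaches the magnetic length, and exhibited a uniform competitor with cohesive energy of the same order as that of the density waves. Certified thermodynamic bounds on the Coulomb energy have recently been obtained for $n=0,1$ [9]. We know of no previous proof that the CF liquid fails in high LLs.

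Here we give such a proof for the model of Ref. [4], in the thermodynamic limit and at every fixed filling. It rests on an energy formula, Eq. (3), which holds for all fermionic states and assumes neither a trial wavefunction nor decay of correlations. The formula also yields bounds on the correlations of the exact ground state.

Our conclusions concern large $n$. We have not evaluated the constants, so we give no numerical threshold and do not decide the case $n=1$, where the evidence favours pairing at half filling [10]. We bracket the leading coefficient of the ground-state energy without determining it, and we do not prove long-range order.

We measure lengths in units of the magnetic length $l_0$ and energies in units of $e^2/\epsilon l_0$. There are $N=\nu M$ electrons on a square torus of side $L$, with $M=L^2/2\pi$ and $0<\nu<1$. The cyclotron radius is $R=\sqrt{2n+1}$, and we take $n\ge8$. The limit $L\to\infty$ is taken first, and we omit terms that vanish in this limit uniformly in the state. The positive constants $C$, $c$ and those implied by $O(\cdot)$ are independent of $n$, $\nu$ and the state.

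Raising a state to another LL leaves its guiding-centre part unchanged. For a guiding centre $\mathbf X$ and $\mathbf q\in\Gamma=(2\pi/L)\mathbb Z^2$, let $\tau_{\mathbf q}=e^{i\mathbf q\cdot\mathbf X}$, so that $\tau_{\mathbf q}\tau_{\mathbf p}=e^{i\mathbf q\wedge\mathbf p/2}\tau_{\mathbf q+\mathbf p}$. Let $\rho_{\mathbf q}$ be its sum over the particles. The guiding-centre structure factor $S(\mathbf q)=\langle\rho_{\mathbf q}\rho_{-\mathbf q}\rangle/N$, which includes any Bragg peaks, defines a positive measure $\mu$ and a decreasing function $v$:

$$
\int w\,d\mu=\frac1M\sum_{\mathbf q\ne0}w(\mathbf q)S(\mathbf q),\qquad v(s)=\int e^{-s^2q^2/2}\,d\mu .\tag{1}
$$

The quantity $\nu v(s)$ is the variance of the filling factor smoothed over a length $s$. With $F_n(q)=L_n(q^2/2)e^{-q^2/4}$, the Coulomb energy per particle in level $n$, including the neutralising background, is

$$
E_n=\frac12\int\frac{F_n^2}{q}\,d\mu-\frac12\int_0^\infty F_n^2\,dq .\tag{2}
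$$

Our main result is that **every state** satisfies

$$
2\pi R\,E_n=-(1+\nu)\ln R+\mathcal H-D+O(1),\tag{3}
$$

$$
\mathcal H=\pi R\int_{q\le1}\frac{F_n^2}{q}\,d\mu\ \ge0,\qquad D=\int_1^R v(s)\,\frac{ds}{s}.
$$

Here $\mathcal H$ is the electrostatic cost of long-wavelength density modulations and $D$ is their gain in exchange energy.

We shall deduce three bounds from (3). First, a state whose energy per particle in the *lowest* LL is $E_0$ obeys

$$
2\pi R\,E_n\ge-(1+\nu)\ln R-\ln(2+E_0)-C .\tag{4}
$$

Second, if its lowest-LL wavefunction vanishes at least as $(z_i-z_j)^m$ whenever two particles meet, then

$$
2\pi R\,E_n\ge-(1+1/m)\ln R-C .\tag{5}
$$

Third, with $\delta=\min(\nu,1-\nu)$, the ground state obeys

$$
2\pi R\,E_n\le-\Big(1+\nu+\frac{\delta^2}{2\nu}\Big)\ln R+\frac C\nu .\tag{6}
$$

Table I compares these bounds. By (4) and (6), no state with bounded $E_0$ is a ground state at large $n$. This covers the raised exact lowest-LL ground state used in the overlap test of Ref. [4], since it has $E_0<0$. It also covers any Fermi-sea, Jain or paired trial state whose lowest-LL energy per particle stays finite. At $\nu=1/2$ the excess energy per particle is at least $(\ln R)/8\pi R$ to leading order.

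At $\nu=1/(m+1)$ with $m=3,5,\dots$, the CF state of Ref. [4] has $m$ zeros on each particle. By (5) and (6), *every* state with this property has an excess in $2\pi RE_n$ of at least

$$
\frac{m-2}{2m(m+1)}\ln R-Cm .
$$

This includes crystals and stripes of CFs optimised separately for each $n$.

We begin the derivation with the consequences of Fermi statistics. For a real, even Schwartz function $w$, define

$$
\hat w(\mathbf p)=\int\frac{d^2q}{2\pi}\,w(\mathbf q)e^{i\mathbf q\wedge\mathbf p},\qquad
\mathcal V[w]=\frac1M\sum_{\mathbf q\in\Gamma}w(\mathbf q)\,\tau_{\mathbf q}\otimes\tau_{-\mathbf q}.
$$

Let $e[w]$ be the energy per particle for the pair interaction $\mathcal V[w]$. Poisson summation gives

$$
2e[w]=\int w\,d\mu+\nu w(0)-\sum_{\mathbf r\in L\mathbb Z^2}\hat w(\mathbf r).\tag{7}
$$

The $M^2$ operators $\tau_{\mathbf p}$ with $\mathbf p\in\Gamma/L\mathbb Z^2$ are an orthogonal basis of the one-particle operators. The exchange of two particles is therefore $P=M^{-1}\sum_{\mathbf p}\tau_{\mathbf p}\otimes\tau_{-\mathbf p}$. Multiplying out and applying Poisson summation gives $\mathcal V[w]P=\mathcal V[\hat w]$. For fermions this means $e[\hat w]=-e[w]$, the known self-duality of the structure factor [11]. Hence

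$$
\int(w+\hat w)\,d\mu=\sum_{\mathbf r\in L\mathbb Z^2}(w+\hat w)(\mathbf r)-\nu\,(w+\hat w)(0).\tag{8}
$$

The function $F_n^2$ is its own transform, because the cyclotron state $|n\rangle\otimes|n\rangle$ is invariant under exchange. In particular $\int F_n^2\,q\,dq=1$. Applying (8) to Gaussians and to $F_n^2$ gives

$$
v(1)=1-\nu,\qquad \frac{v(1/s)}{s^2}+v(s)=(1-\nu)\Big(1+\frac1{s^2}\Big),\qquad \int F_n^2\,d\mu=1-\nu .\tag{9}
$$

Let $\ell_j(q)=L_j(q^2)e^{-q^2/2}$. The operator $\mathcal V[2\ell_j]$ is the periodised projector on relative angular momentum $j$ [12]. Thus $A_j=e[2\ell_j]\ge0$ is the number of such pairs per particle. It vanishes for even $j$. For odd $j$ it equals $2\nu$ in the uncorrelated liquid, by which we mean the equal-weight mixture of all states. In any state, and for all integers $k\ge0$,

$$
\mu(\text{any unit disc})\le C,\qquad \sum_{k^2\le j<(k+1)^2}A_j\le C(k+1).\tag{10}
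$$

For the first bound, use (8) with $w=\sum_\pm e^{-|\mathbf q\pm\mathbf q_0|^2/2}$. Then $|\hat w|\le2e^{-q^2/2}$, and $v(1)\le1$.

For the second, take

$$
w=2e^{-q^2/2}J_0(2\sqrt\lambda\,q)=2\sum_j\frac{e^{-\lambda}\lambda^j}{j!}\,\ell_j .
$$

Its transform is a Gaussian averaged over a circle, and so is positive. Equation (7) then gives $\sum_jA_je^{-\lambda}\lambda^j/j!\le v(1)+\nu=1$. For $\lambda=(k+1)^2$, every Poisson weight in the stated range of $j$ exceeds $c/(k+1)$.

The main obstacle to proving (3) is that $F_n^2$ vanishes on closely spaced circles. A correlated state might lower its energy by concentrating $S$ on them. We now show that fermions cannot do this at $q\gg1$. We use the positivity of the anticommutator of cubic fermion operators, due to Erdahl, in the way Christiansen used it to bound two-body density matrices [13]. Related moments occur in tunnelling sum rules [14].

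Expand a radial $w$ as $w=2\sum_jV_j\ell_j$, where the $V_j$ are its pseudopotentials, and put $u=w-\hat w$. Let $U_{ab,a'b'}$ be the matrix of $\mathcal V[u]=\mathcal V[w](1-P)$ in an orthonormal basis. Define

$$
B_{ab}=\tfrac12\sum_{a'b'}U_{ab,a'b'}c_{b'}c_{a'},\qquad T_a=\sum_bc_b^\dagger B_{ab},\qquad
O_{aa'}=\sum_{bb'}U_{ab,a'b'}c_b^\dagger c_{b'} .
$$

Since $\sum_a\langle c_a^\dagger T_a\rangle=2Ne[w]$, the Cauchy–Schwarz inequality gives

$$
4Ne[w]^2\le\sum_a\langle T_a^\dagger T_a\rangle\le\sum_a\langle\{T_a^\dagger,T_a\}\rangle .
$$

The three-body terms cancel in the anticommutator. Using

$$
[B_{ab},B_{ad}^\dagger]=\tfrac12\sum_{a'b'}U_{ab,a'b'}U^*_{ad,a'b'}-\sum_{a'b'd'}U_{ab,a'b'}U^*_{ad,a'd'}\,c^\dagger_{d'}c_{b'},
$$

we find

$$
\begin{aligned}
\sum_a\{T_a^\dagger,T_a\}&=\sum_{ab}B_{ab}^\dagger B_{ab}+\sum_{abd}c_b^\dagger[B_{ab},B_{ad}^\dagger]c_d\\
&=\sum_{ab}B_{ab}^\dagger B_{ab}+\sum_{aa'}O_{aa'}O_{aa'}^\dagger-\tfrac12Y,
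\end{aligned}
$$

where $Y=\sum U_{ab,a'b'}U^*_{ad,a'b'}c_b^\dagger c_d\ge0$.

The first sum is twice the Hamiltonian with pair interaction $\mathcal V[w]^2$, whose pseudopotentials are $V_j^2$. The second equals $M^{-1}\sum_{\mathbf q}u^2\rho_{\mathbf q}\rho_{-\mathbf q}$, by the orthogonality of the $\tau_{\mathbf q}$. In both identifications the periodic images give corrections smaller than any power of $1/L$. Therefore

$$
4e[w]^2\le2\sum_jV_j^2A_j+\int u^2\,d\mu+\nu u(0)^2 .\tag{11}
$$

Now let $w$ be smooth and radial, with support in $q\le2Q$ and $|w|\le\beta$, where $Q\ge1$. Let $\tilde w$ be its convolution with $e^{-q^2/2}/2\pi$. We claim that

$$
\Big|\int(w-\tilde w)\,d\mu\Big|\le C\beta Q^{3/2},\tag{12}
$$

whereas (10) alone gives only $C\beta Q^2$.

To prove this, apply (11) to $y=w-\tilde w$, whose transform is $\hat y=(1-e^{-p^2/2})\hat w$. We have $|y|\le2\beta$, with Gaussian decay beyond $2Q$. In the norm of $L^2(q\,dq)$ this gives $\|y\|\le C\beta Q$ and $\|qy\|\le C\beta Q^2$. By (10) it also gives $\int y^2d\mu\le C\beta^2Q^2$.

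For $\int\hat y^2d\mu$, note that the annulus $k\le p<k+1$ has $\mu$-mass at most $C(k+1)$. For $k\ge1$,

$$
(k+1)\max_{[k,k+1]}\hat y^2\le2\int_k^{k+1}\big(\hat y^2+2|\hat y\hat y'|\big)\,p\,dp .
$$

For $p\le1$ we use $|\hat y|\le p^2|\hat w|/2$ together with $\hat w(p)^2\le2\int_p^\infty|\hat w\hat w'|\le2\|w\|\|qw\|/p$. Since $\|\hat y\|=\|y\|$ and $\|\hat y'\|=\|qy\|$, summing over the annuli gives $\int\hat y^2d\mu\le C\beta^2Q^3$.

For the pseudopotentials of $y$, Laguerre orthogonality and the three-term recurrence give

$$
2\sum_jV_j^2=\|y\|^2,\qquad 2\sum_j(j+1)(V_{j+1}-V_j)^2=\|qy\|^2 .
$$

In each range $k^2\le j<(k+1)^2$, the maximum of $V_j^2$ is at most its mean plus its total variation. Using (10), $k+1\le2\sqrt{j+1}$ and Cauchy–Schwarz, we obtain

$$
\sum_jV_j^2A_j\le C\big(\|y\|^2+\|y\|\|qy\|\big)\le C\beta^2Q^3 .
$$

Thus $|e[y]|\le C\beta Q^{3/2}$. Since $\hat y(0)=0$ and $|y(0)|\le2\beta$, Eq. (7) gives (12).

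We can now derive (3). Let $\theta(q)=\int_0^q(R^2-t^2/4)^{1/2}dt$. The Bessel approximation to the Laguerre polynomials [15] states that, uniformly for $0<q\le R$,

$$
F_n=\Big(\frac{\theta}{q\theta'}\Big)^{1/2}\Big[J_0(\theta)+O\big(R^{-2}(1+\theta)^{-1/2}\big)\Big].
$$

Consequently $F_n^2\le C/(1+qR)$ in this range, and the first zero of $F_n$ lies below $C/R$. For $1/R\le q\le R$,

$$
F_n=\Big(\frac{2}{\pi q\theta'}\Big)^{1/2}\Big[\cos\Big(\theta-\frac\pi4\Big)+O\Big(\frac1{qR}\Big)\Big],\tag{13}
$$

$$
\frac{F_n^2}{q}=\frac1{\pi Rq^2}+\frac{\sin2\theta}{\pi q^2\theta'}+O\Big(\frac1{R^3}+\frac1{R^2q^3}\Big).\tag{14}
$$

In $\int_0^\infty F_n^2dq$, the region $q<1/R$ contributes $O(1/R)$. So does $q>R$, because $\int F_n^2q\,dq=1$, and so does the oscillating term after an integration by parts. Hence

$$
\pi R\int_0^\infty F_n^2\,dq=2\ln R+O(1).\tag{15}
$$

For the other term in (2), choose a smooth decreasing $\chi$ equal to 1 on $[0,1]$ and to 0 on $[2,\infty)$. Put $\phi_Q=\chi(q/Q)-\chi(2q/Q)$ for the powers of two with $2\le Q\le R/2$, and let $\Phi=\sum_Q\phi_Q$. For $q>1$, the function $1-\Phi$ vanishes except where $q\le2$ or $q\ge R/4$. These two regions contribute $O(1/R)$ to $\int F_n^2q^{-1}d\mu$, by (10) and (9) respectively. The error term of (14) also contributes $O(1/R)$, by (10). It remains to integrate the first two terms of (14) against $\Phi\,d\mu$.

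Consider the oscillating pieces $w_Q=\phi_Q\sin2\theta/\pi q^2\theta'$, for which $\beta=C/RQ^2$. Write

$$
w_Q=\nabla\cdot\mathbf G+g,\qquad \mathbf G=-\frac{\mathbf q\,\phi_Q\cos2\theta}{2\pi q^3\theta'^2}.
$$

Both $\mathbf G$ and $g$ have $L^1$ norm $O(R^{-2})$. Moving the divergence onto the Gaussian and using (10) gives $\int|\tilde w_Q|\,d\mu\le C/R^2$. By (12),

$$
\Big|\int w_Q\,d\mu\Big|\le\frac{C}{R\sqrt Q}+\frac C{R^2}.
$$

The sum over $Q$ is $O(1/R)$.

For the smooth term, compare $\Phi/q^2$ with

$$
\int_1^Re^{-q^2/2s^2}\,\frac{ds}{s^3}=\frac{e^{-q^2/2R^2}-e^{-q^2/2}}{q^2}.
$$

They differ by at most $C(e^{-q^2/2}+R^{-2}e^{-q^2/2R^2})$. The sum rules (9) then give

$$
\int\frac{\Phi}{q^2}\,d\mu=\int_1^Rv(1/s)\,\frac{ds}{s^3}+O(1)=(1-\nu)\ln R-D+O(1).
$$

Adding the region $q\le1$ and subtracting (15) proves (3).

The bound (4) follows because a finite lowest-LL energy limits the density fluctuations. Writing $1/q$ as an integral of Gaussians in (2) gives

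$$
2E_0+\sqrt{\pi/2}=\sqrt{2/\pi}\int_0^\infty v\big(\sqrt{1+t^2}\big)\,dt .
$$

For $s\ge2$ the integral is at least $sv(s)/2$. It follows that $v(s)\le\min(1,K/s)$ for $s\ge1$, with $K=6(2+E_0)$. Hence $D\le1+\ln K$, which proves (4).

For (5) we need to know that bound zeros limit the local density. This is a form of the incompressibility studied in Ref. [16]. We derive the version we need from the dominance property familiar from model wavefunctions [17].

Let $c_j$ annihilate the periodised orbital of angular momentum $j$ about a point $\mathbf x$. Its occupation is $\mathcal N_j=M^{-1}\sum_{\mathbf q}F_j(q)e^{-i\mathbf q\cdot\mathbf x}\rho_{\mathbf q}$. For $s\ge1$ and $t=(s^2-1)/(s^2+1)$, define the smoothed filling

$$
f_s=(1-t)\sum_{j\ge0}t^j\mathcal N_j=\frac1M\sum_{\mathbf q}e^{-s^2q^2/4}e^{-i\mathbf q\cdot\mathbf x}\rho_{\mathbf q}.
$$

Denoting the average over the state and over $\mathbf x$ by a bar, we have

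$$
\overline{f_s}=\nu,\qquad \overline{f_s^2}=\nu\,[\nu+v(s)].\tag{16}
$$

We may treat the $\mathcal N_j$ as commuting projectors. Indeed, the first $J$ orbitals become orthonormal as $L\to\infty$, and we orthonormalise them in order of increasing $j$. The remainder of $f_s$ has norm at most its one-particle trace, which tends to $t^J$. We then let $J\to\infty$.

Suppose that $\psi$ has $m$ zeros on each particle. The vector $c_{j_1}\cdots c_{j_r}\psi$ is proportional to a Taylor coefficient at $\mathbf x$ of its holomorphic part, of total degree $\sum_ij_i$ in $r$ variables. It therefore vanishes if $\sum_ij_i<mr(r-1)/2$. The orthonormalisation preserves this property, since it mixes each orbital only with lower ones.

Every occupied configuration $j_1<j_2<\cdots$ in $\psi$ thus satisfies $\sum_{i\le r}j_i\ge\sum_{i\le r}m(i-1)$ for all $r$. As $t^j$ is convex and decreasing in $j$, weak majorisation gives $\sum_it^{j_i}\le\sum_it^{m(i-1)}$. On these configurations,

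$$
0\le f_s\le\frac{1-t}{1-t^m}\le\frac1m+1-t\le\frac1m+\frac2{s^2}.
$$

Equation (16) now gives $v(s)\le1/m-\nu+2/s^2$. Hence $D\le(1/m-\nu)\ln R+1$, which proves (5).

To prove (6) we use thin stripes whose mean filling is modulated sinusoidally at a node of $F_n$. This pattern was proposed in Hartree–Fock theory by Fogler, Koulakov and Shklovskii [5] (see also Ref. [8]). Label the Landau-gauge orbitals by $X_a=2\pi a/L$, and put

$$
\nu_a=\nu+\delta\cos k_0X_a ,
$$

where $k_0$ is the multiple of $2\pi/L$ nearest the first zero of $F_n$. Divide the orbitals into consecutive blocks of width between 1 and 2. Fill each block from the left, so that the cumulative particle number at its end is the integer part of the cumulative sum of $\nu_a$. This defines an $N$-particle Slater determinant with occupations $\eta_a$.

The periodic sequence $h_a=(2\pi/L)\sum_{b\le a}(\eta_b-\nu_b)$ satisfies $|h_a|\le3$. Writing $[\eta]_q=M^{-1}\sum_a\eta_ae^{iqX_a}$, summation by parts and Parseval's identity give

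$$
\big|[\eta]_q-[\nu]_q\big|\le|q|\,\big|[h]_q\big|,\qquad \sum_{|q|\le1}\big|[h]_q\big|^2\le9 .
$$

On the line $q_y=0$ we have $S/M=|[\eta]_{q_x}|^2/\nu$. The points $\pm k_0$ contribute nothing to $\mathcal H$ as $L\to\infty$. At the other nonzero points $[\nu]_q=0$, and since $F_n^2/q\le C/Rq^2$ they contribute at most $C/\nu$.

For $0<|q_y|\le1$, $S$ is the fraction of electrons that a shift by $q_y$ carries to empty orbitals. There are at most $L$ filled runs, so $S\le|q_y|/\nu$. Altogether $\mathcal H\le C/\nu$.

The peaks at $\pm k_0$ give

$$
v(s)\ge\frac2\nu\Big(\frac{\delta^2}{4}-3\delta k_0\Big)e^{-s^2k_0^2/2}.
$$

Since $k_0\le C/R$, we obtain $D\ge(\delta^2/2\nu)\ln R-C$, which proves (6). The same construction without the modulation has bounded $E_0$ and $\mathcal H\le C/\nu$. The coefficient $1+\nu$ in (4) is therefore optimal.

Finally we turn to the correlations at $\nu=1/2$, where the bound (5) gives no restriction. For large $n$, **every exact ground state** at this filling satisfies

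$$
A_1\ge1-C\,\frac{\ln\ln R}{\ln R},\qquad \max_{0<q\le1}S(\mathbf q)\ge c\,\frac{R^{3/2}}{\ln^2R}.\tag{17}
$$

The uncorrelated value of $A_1$ is 1. The closest pairs, which the binding of flux is meant to suppress, are thus asymptotically at least as frequent as at infinite temperature.

To prove (17), combine (3) and (6) with $v(s)\le\frac12$ for $s\ge1$. This gives

$$
D\ge\tfrac14\ln R-C,\qquad \mathcal H\le\tfrac14\ln R+C .\tag{18}
$$

Since $F_0F_1=(\ell_0+\ell_1)/2$ and $A_0=0$, we have $\overline{\mathcal N_0\mathcal N_1}=\nu A_1/2$. The operators $\mathcal N_0$, $\mathcal N_1$ and $f_s$ commute, and $0\le f_s\le1$, so

$$
\mathcal N_0\mathcal N_1\ge f_s\,(\mathcal N_0+\mathcal N_1-1).
$$

Averaging this inequality, with $\sigma^2=(s^2+1)/2\ge2$, gives

$$
A_1\ge4\nu-2+\int(4-q^2)e^{-\sigma^2q^2/2}\,d\mu\ge4\nu-2+4v(\sigma)-C/\sigma^2 .
$$

Because $v$ decreases, $D\le\frac12\ln\sigma+v(\sigma)\ln R$. Taking $\sigma^2=2\ln R$ and using (18) proves the first part of (17).

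For the second part, let $\kappa=\Lambda R^{-1/2}\le1$, with $\Lambda$ a large constant. For $q>\kappa$,

$$
\int_1^Re^{-s^2q^2/2}\,\frac{ds}{s}\le e^{-q^2/2}\,[\ln(1/\kappa)+C].
$$

Hence $D\le\mu(q\le\kappa)\ln R+\frac12\ln(1/\kappa)+C$, and (18) gives

$$
\mu(q\le\kappa)\ge\frac{\frac12\ln\Lambda-C}{\ln R}.
$$

By the bound on $\mathcal H$, the part of this disc where $F_n^2/q>R^{-1}\ln^2R$ has mass at most $C/\ln R$. For $\Lambda$ large enough, the remaining part $Z$ has mass at least $1/\ln R$.

On $Z$, outside the disc $q<1/R$, Eq. (13) requires $|\cos(\theta-\pi/4)|\le C(\kappa\ln R+1/qR)$. This confines $Z$ to $O(\kappa R)$ rings, each of area $O(\kappa^2R^{-1}\ln R+R^{-2})$. The area of $Z$ is therefore $O(R^{-3/2}\ln R)$. Dividing its mass by its area completes the proof of (17).

**Table I.** The coefficient $\gamma$ in $E_n\simeq-\gamma\,(\ln R)/2\pi R$ at large $n$. A larger value means a lower energy. The first row follows from $S=1-\nu$, and the last from $S\ge0$, together with (2) and (15).

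| State | General $\nu$ | $\nu=1/2$ | $\nu=1/4$ |
|---|---|---|---|
| Uncorrelated liquid | $2\nu$ | $1$ | $1/2$ |
| Bounded lowest-LL energy | $\le1+\nu$ | $\le3/2$ | $\le5/4$ |
| $m$ zeros on each particle | $\le1+1/m$ | – | $\le4/3$ for $m=3$ |
| Ground state | $\ge1+\nu+\delta^2/2\nu$ | $\ge7/4$ | $\ge11/8$ |
| Any state | $\le2$ | $\le2$ | $\le2$ |
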